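\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}

\title{A Short Proof of the Capacity Theorems\\ for a State-Aware Adversary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit communication over a channel whose random state is known in advance to both the encoder and a jamming adversary. Budkuley, Dey and Prabhakaran determined the randomized coding capacity of two such arbitrarily varying channels (AVCs), the discrete Gel'fand-Pinsker AVC and the Gaussian Dirty Paper AVC. We give short, self-contained proofs of both theorems, including the bound on the auxiliary alphabet and the agreement of the maximum and average error criteria. One code serves both channels. Each message has an infinite list of random codewords, the encoder takes the first codeword of its list that fits the state, and the decoder takes the first codeword of any list that fits the output. The selected codeword has an explicit law, so the error analysis consists of a union bound and one application of Chebyshev's inequality. No Markov lemma, covering lemma, counting of types or spherical cap estimate is needed.
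\end{abstract}

\section{Introduction}\label{sec:intro}

A message $M$ is to be sent over a channel that is affected by an independent and identically distributed (i.i.d.) state vector $\vec{S}$ and by a jamming vector $\vec{J}$. The encoder sees all of $\vec{S}$ before it transmits. So does the adversary, who also knows $M$ and may choose $\vec{J}$ by any rule. The only thing hidden from the adversary is a random variable $\Theta$ shared by the encoder and the decoder. The problem is to find the largest rate of reliable communication.

Without the adversary, this is the problem solved by Gel'fand and Pinsker~\cite{gp} for finite alphabets and by Costa~\cite{costa} for the Gaussian channel. Without the state, it is the randomized coding problem for an arbitrarily varying channel (AVC), solved in~\cite{bbt} and~\cite{hn} respectively. Budkuley, Dey and Prabhakaran~\cite{bdp} solved the combined problem in both versions, which they call the Gel'fand-Pinsker AVC (GP-AVC) and the Dirty Paper AVC (DP-AVC). The capacity theorems below are theirs. Our purpose is to simplify the proofs.

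Most of the work in~\cite{bdp} goes into achievability. For the GP-AVC, the selected codeword is uniform on a conditionally typical set. Its letters are dependent, and it has to be shown jointly typical with $(\vec{S},\vec{J})$ uniformly over the joint types that the adversary can create. This calls for a Refined Markov Lemma, proved by concentration for sampling without replacement, along with covering, conditional typicality and type counting arguments. The DP-AVC has a separate proof, which uses upper and lower bounds on spherical caps, eight error events, and a minimization over the power of $\vec{J}$ and its correlation with $\vec{S}$.

We now review the work on which our argument draws. Li and El Gamal~\cite{sfrl} and Li and Anantharam~\cite{pml} shortened the proof of the ordinary Gel'fand-Pinsker theorem by using a Poisson process to select a codeword with exactly the desired conditional law. We use the same idea, and our Lemma~\ref{lem:code} is an elementary substitute for the Poisson matching lemma of~\cite{pml}. Its selection rule is the shared rejection sampling of Holenstein~\cite{holenstein} and of Braverman and Rao~\cite{br}. The use of one decoding metric, matched to the worst member of a convex family of channels, is classical; see~\cite{stiglitz} and~\cite[Sec.~2.4.4]{mismatch}. For the DP-AVC we scale the output and reduce it modulo a lattice, as Erez, Shamai and Zamir~\cite{esz} do to cancel an arbitrary known interference. A cubic lattice is enough for us.

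Related games arise in information hiding; see~\cite{cl} for the Gaussian case. Moulin and Wang~\cite{mw} allow the attacker side information and constrain the conditional type of its output. By the method of types, they obtain a max-min formula with an unbounded auxiliary alphabet. The work closest to ours in method is that of Liu and Li~\cite{ll}. They apply the Poisson matching lemma with a decoder designed for one fixed attack, and note that with a secret codebook the resulting bound covers all attacks at once. Their attacker does not observe the host signal, and the capacity they recover is that of a memoryless model. In our problem the jamming vector may depend on the entire state vector.

\subsection{Contribution and Organization of the Paper}
Section~\ref{sec:setup} defines the two channels and Section~\ref{sec:results} states the theorems. The proofs, in Section~\ref{sec:proofs}, differ from those of~\cite{bdp} as follows.
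\begin{itemize}
\item Both achievability results come from one code. Its error bound (Lemma~\ref{lem:code}) needs only the mean of a geometric random variable. There is no bin rate to choose and no encoding failure to estimate.
\item For the GP-AVC, the letters of the selected codeword are independent given $(\vec{S},\vec{J})$, which removes the need for a Markov lemma. The decoder uses one additive score (Lemma~\ref{lem:metric}) and does not search over jamming strategies. All vector strategies are then handled by a letter-by-letter inequality.
\item For the DP-AVC, the input is uniform on a ball and the state cancels identically. The rate is given by the ratio of the volumes of two balls.
\item The converses follow the choices of adversary in~\cite{bdp}. For the GP-AVC, one chain of inequalities (Lemma~\ref{lem:strategy}) gives both the deterministic input map and the cardinality bound.
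\end{itemize}
We invoke no coding theorem and no lemma from the works above. From information theory we use only the basic properties of mutual information, Fano's inequality, and the fact that the Gaussian law maximizes entropy for a given power. Section~\ref{sec:conclusion} concludes the paper.

\section{Notation and Problem Setup}\label{sec:setup}
\subsection{Notation}
Bold letters are vectors of length $n$, with $\vec{Y}^i=(Y_1,\dots,Y_i)$ and $\vec{S}_{i+1}^n=(S_{i+1},\dots,S_n)$. The Euclidean norm and inner product are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and
\[
\Ball(\rho)=\{\vec{x}\in\mathbb{R}^n:\|\vec{x}\|^2\le n\rho\}.
\]
The set of conditional distributions on $\cU$ given a letter of $\cS$ is $\cP(\cU|\cS)$. We write $h$ for differential entropy and $h_2$ for the binary entropy function. Logarithms are binary.

\subsection{The Gel'fand-Pinsker AVC (GP-AVC)}
The alphabets $\cX,\cS,\cJ,\cY$ are finite. The state $\vec{S}$ is i.i.d.\ with law $P_S$ and independent of the message. Given $(\vec{x},\vec{s},\vec{j})$, the output has law $\prod_i W(y_i|x_i,s_i,j_i)$.

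Let $N=\lceil 2^{nR}\rceil$. An $(n,R)$ \emph{randomized code} is a random pair of maps $\Theta=(\Psi,\Phi)$, where
\[
\Psi:\{1,\dots,N\}\times\cS^n\to\cX^n,\qquad \Phi:\cY^n\to\{0,1,\dots,N\}.
\]
The encoder sends $\vec{X}=\Psi(M,\vec{S})$ and the decoder outputs $\Phi(\vec{Y})$. The adversary knows the law of $\Theta$ and draws $\vec{J}$ from any conditional law $Q_{\vec{J}|M,\vec{S}}$. It does not see $\Theta$, which is therefore independent of $(M,\vec{S},\vec{J})$. Put
\[
P_{e,m}^{(n)}=\sup_{Q_{\vec{J}|M,\vec{S}}}\PP\big(\Phi(\vec{Y})\ne m\mid M=m\big).
\]
The \emph{maximum} probability of error is $P_e^{(n)}=\max_m P_{e,m}^{(n)}$, and the \emph{average} probability of error is $N^{-1}\sum_m P_{e,m}^{(n)}$. Under either criterion, $R$ is \emph{achievable} if randomized codes of rate $R$, of any block lengths, attain arbitrarily small error. The \emph{capacity} is the supremum of such $R$.

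\subsection{The Dirty Paper AVC (DP-AVC)}
Here the vectors are real and
\[
\vec{Y}=\vec{X}+\vec{S}+\vec{J}+\vec{Z}.
\]
The state is i.i.d.\ $\mathcal{N}(0,\sigma_S^2)$. The noise $\vec{Z}$ is i.i.d.\ $\mathcal{N}(0,\sigma^2)$ and independent of $(M,\Theta,\vec{S},\vec{J})$. Every value of the encoder must lie in $\Ball(P)$, and every jamming vector must lie in $\Ball(\Lambda)$, where $P,\sigma^2>0$ and $\Lambda\ge0$. Subject to these constraints, codes, errors and capacity are defined as for the GP-AVC.

\section{The Main Results}\label{sec:results}
A memoryless jamming strategy $Q\in\cP(\cJ|\cS)$ induces the channel
\[
W_Q(y|x,s)=\sum_j W(y|x,s,j)\,Q(j|s).
\]
Given also a finite set $\cU$, a law $P_{U|S}\in\cP(\cU|\cS)$ and a map $x:\cU\times\cS\to\cX$, let $(S,U,Y)$ have the law
\begin{equation}\label{eq:law}
P_S(s)\,P_{U|S}(u|s)\,W_Q\big(y\mid x(u,s),s\big).
\end{equation}

\begin{theorem}[GP-AVC Capacity~\cite{bdp}]\label{thm:gp}
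Under either error criterion, the GP-AVC has capacity
\begin{equation}\label{eq:gp}
C=\max_{P_{U|S},\ x(\cdot,\cdot)}\ \min_{Q\in\cP(\cJ|\cS)}\big(I(U;Y)-I(U;S)\big),
\end{equation}
where $|\cU|\le|\cX|^{|\cS|}$.
\end{theorem}

\begin{theorem}[DP-AVC Capacity~\cite{bdp}]\label{thm:dp}
Under either error criterion, the DP-AVC has capacity
\begin{equation}\label{eq:dp}
C=\frac12\log\left(1+\frac{P}{\Lambda+\sigma^2}\right).
\end{equation}
\end{theorem}

The extrema in~\eqref{eq:gp} are attained, by continuity and compactness. In each proof, $C$ denotes the right side of~\eqref{eq:gp} or~\eqref{eq:dp}. We prove achievability for the maximum error and the converse for the average error, which covers both criteria.

\begin{remark}
Our error bound~\eqref{eq:dp:final} for the DP-AVC holds for every individual state vector. Hence the rates below~\eqref{eq:dp} remain achievable when the adversary chooses the state as well, with no limit on its power, provided that the encoder sees it.
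\end{remark}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:gp}: The Gel'fand-Pinsker AVC Capacity}
\subsubsection{Converse}
We first bound what an arbitrary auxiliary variable can achieve in one channel use.

\begin{lemma}\label{lem:strategy}
Let $(V,S,X)$ take finitely many values, with $S\sim P_S$ and $X\in\cX$. There is a $Q\in\cP(\cJ|\cS)$ such that, if $Y$ has conditional law $W_Q(\cdot|X,S)$ given $(V,S,X)$, then
\[
I(V;Y)-I(V;S)\le C.
\]
\end{lemma}
\begin{IEEEproof}
Define a random function $U:\cS\to\cX$ as follows. Given $V=v$, and independently of $S$, draw its values $U(s)$, $s\in\cS$, independently from the laws $P_{X|V,S}(\cdot|v,s)$, using any law where this is undefined. Then $(V,S,U(S))$ has the same law as $(V,S,X)$. We may therefore take $X=U(S)$, and draw $Y$ from $W_Q(\cdot|U(S),S)$ given $(V,U,S)$. For every $Q$,
\begin{align*}
I(V;Y)-I(V;S)&\stackrel{(a)}{\le} I(U,V;Y)-I(U,V;S)\\
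&= I(U;Y)-I(U;S)+I(V;Y|U)-I(V;S|U)\\
&\stackrel{(b)}{\le} I(U;Y)-I(U;S).
\end{align*}
Step $(a)$ uses $I(U;S|V)=0$. Step $(b)$ is the data processing inequality, since $V\to S\to Y$ is a Markov chain given $U$. Now $U$ takes at most $|\cX|^{|\cS|}$ values, $P_{U|S}$ does not depend on $Q$, and $(S,U,Y)$ has the law~\eqref{eq:law} with $x(u,s)=u(s)$. So the minimum of the last line over $Q$ is at most $C$.
\end{IEEEproof}

\begin{remark}
The values of $U$ are Shannon strategies~\cite{shannon}, which are known to suffice for a fixed Gel'fand-Pinsker channel (see~\cite{dyw}). Step $(a)$ is the functional representation step of~\cite{bdp}, where the cardinality bound is then inferred by counting strategies. Step $(b)$ supplies the reason that letters with the same strategy can be merged.
\end{remark}

Take an $(n,R)$ randomized code with average error at most $\epsilon\le1/2$, and let $M$ be uniform. Note that $\Theta$ takes finitely many values. Put
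\[
T_i=(M,\Theta,\vec{S}_{i+1}^n),\qquad V_i=(T_i,\vec{Y}^{i-1}).
\]
As in~\cite{bdp}, let the adversary use a product strategy $\prod_i Q_i(j_i|s_i)$ whose factors are chosen one at a time. The law of $(V_i,S_i,X_i)$ is determined by the code and $Q_1,\dots,Q_{i-1}$. Given this triple, $Y_i$ has law $W_{Q_i}(\cdot|X_i,S_i)$. By Lemma~\ref{lem:strategy}, we can thus choose $Q_1,\dots,Q_n$ in turn so that $I(V_i;Y_i)-I(V_i;S_i)\le C$ for every $i$.

Since $T_{i-1}=(T_i,S_i)$ and $S_i$ is independent of $T_i$, the chain rule gives
\begin{align*}
I(T_i;\vec{Y}^i)&\le I(T_i;\vec{Y}^{i-1})+I(V_i;Y_i),\\
I(T_{i-1};\vec{Y}^{i-1})&= I(T_i;\vec{Y}^{i-1})+I(V_i;S_i).
\end{align*}
Subtracting, we see that $I(T_i;\vec{Y}^i)$ grows by at most $C$ at each step. It is zero at $i=0$, so $I(M,\Theta;\vec{Y})\le nC$. By Fano's inequality,
\[
(1-\epsilon)nR-h_2(\epsilon)\le I(M;\vec{Y}|\Theta)\le nC.
\]
Hence $(1-\epsilon)R\le C+h_2(\epsilon)$, whatever the block length. Letting $\epsilon\to0$ shows that every achievable rate is at most $C$.

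\subsubsection{Achievability}\label{sec:code}
We describe the code in a form that also serves the DP-AVC. It is specified by a probability space $(\Omega,\mu)$ of codewords and the following data, which are jointly measurable in both applications:
\begin{itemize}
\item for each state vector $\vec{s}$, a set $\cA_{\vec{s}}\subseteq\Omega$ with $\mu(\cA_{\vec{s}})=a>0$, and a map $f_{\vec{s}}$ from $\cA_{\vec{s}}$ to the permitted input vectors;
\item for each output vector $\vec{y}$, a set $\cB_{\vec{y}}\subseteq\Omega$ with $\mu(\cB_{\vec{y}})\le b$.
\end{itemize}

\noindent\emph{Code construction:} The encoder and the decoder share independent codewords $\omega_{m,k}\sim\mu$, for $1\le m\le N$ and $k=1,2,\dots$. Those with first index $m$ form bin $m$.

\noindent\emph{Encoding:} Given $m$ and $\vec{s}$, let $K$ be the least $k$ with $\omega_{m,k}\in\cA_{\vec{s}}$. Put $\omega=\omega_{m,K}$ and send $\vec{X}=f_{\vec{s}}(\omega)$. If there is no such $k$, an event of probability zero, send a fixed permitted vector.

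\noindent\emph{Decoding:} Given $\vec{y}$, find the least $k$ such that $\omega_{m',k}\in\cB_{\vec{y}}$ for some $m'$, and output the least such $m'$. If there is no such $k$, output $0$.

\noindent\emph{Probability of error analysis:}
\begin{lemma}\label{lem:code}
Condition on any value $(m,\vec{s},\vec{j})$ of $(M,\vec{S},\vec{J})$. Then $\omega$ has law $\mu(\cdot\,|\cA_{\vec{s}})$, and
\begin{equation}\label{eq:code}
\PP\big(\Phi(\vec{Y})\ne m\big)\le\PP(\omega\notin\cB_{\vec{Y}})+2^{nR}\,\frac{b}{a}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
The codebook is independent of $(M,\vec{S},\vec{J})$, so the conditioning does not change its law. For measurable $G\subseteq\cA_{\vec{s}}$, we have $\PP(K=k,\ \omega\in G)=(1-a)^{k-1}\mu(G)$. This gives the law of $\omega$ and shows that $\EE K=1/a$.

If $\omega\in\cB_{\vec{Y}}$, an error requires $\omega_{m',k}\in\cB_{\vec{Y}}$ for some $m'\ne m$ and $k\le K$. The bins other than $m$ are independent of $(K,\vec{Y})$. Given $(K,\vec{Y})$, such a pair $(m',k)$ therefore exists with probability at most $(N-1)Kb$. Taking expectations proves~\eqref{eq:code}.
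\end{IEEEproof}

Now fix $p=P_{U|S}$ and $x(\cdot,\cdot)$ attaining the maximum in~\eqref{eq:gp}. Let $\EE_Q$ and $H_Q$ refer to the law~\eqref{eq:law}, so that
\begin{equation}\label{eq:entropy}
C=H(U|S)-\max_Q H_Q(U|Y).
\end{equation}
The decoder will use the posterior of $U$ given $Y$ under the worst $Q$, perturbed so that it has no zeros.

\begin{lemma}\label{lem:metric}
For every $\delta>0$ there is a strictly positive $r\in\cP(\cU|\cY)$ such that
\[
\max_Q\EE_Q\left[\log\frac{1}{r(U|Y)}\right]\le\max_Q H_Q(U|Y)+\delta.
\]
\end{lemma}
\begin{IEEEproof}
For a non-negative array $\pi$ on $\cU\times\cY$, let $\pi(y)=\sum_u\pi(u,y)$ and
\[
F(\pi)=\sum_y\pi(y)\log\pi(y)-\sum_{u,y}\pi(u,y)\log\pi(u,y).
\]
Let $\pi_Q$ be the law of $(U,Y)$ under $Q$, so that $F(\pi_Q)=H_Q(U|Y)$. Write $\pi_Q+\eta$ for the array with $\eta$ added to every entry. As $F$ is uniformly continuous on bounded sets, we can fix $\eta>0$ with $F(\pi_Q+\eta)\le H_Q(U|Y)+\delta$ for all $Q$.

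The arrays $\pi_Q+\eta$ form a compact convex set, because $\pi_Q$ is affine in $Q$. Let $\pi^*$ maximize $F$ on this set, and put $r(u|y)=\pi^*(u,y)/\pi^*(y)$. All entries of $\pi^*$ are positive, so $F$ is differentiable there, with partial derivatives $\log(1/r(u|y))\ge0$. Its derivative in the direction from $\pi^*$ to any $\pi_Q+\eta$ is at most zero. This is the second inequality in
\[
\sum_{u,y}\pi_Q\log\frac1r\ \le\ \sum_{u,y}(\pi_Q+\eta)\log\frac1r\ \le\ \sum_{u,y}\pi^*\log\frac1r\ =\ F(\pi^*).
\]
The lemma follows from the choice of $\eta$.
\end{IEEEproof}

Let $0\le R<C$ and $\delta=(C-R)/3$, and take $r$ from Lemma~\ref{lem:metric}. Let $\mu$ be uniform on $\Omega=\cU^n\times(0,1]$, and set
\begin{align*}
\cA_{\vec{s}}&=\Big\{(\vec{u},t):t\le\prod_i p(u_i|s_i)\Big\},\qquad f_{\vec{s}}(\vec{u},t)=\big(x(u_i,s_i)\big)_{i=1}^n,\\
\cB_{\vec{y}}&=\Big\{(\vec{u},t):t\le2^{-n(R+\delta)}\prod_i r(u_i|y_i)\Big\}.
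\end{align*}
Both products sum to one over $\vec{u}$. So we have $a=|\cU|^{-n}$ and $b=2^{-n(R+\delta)}a$, and the last term of~\eqref{eq:code} is $2^{-n\delta}$.

Fix a message and any jamming strategy. Let $\vec{U}$ be the first component of $\omega$. By Lemma~\ref{lem:code}, its law given $(\vec{S},\vec{J})$ is $\prod_i p(u_i|S_i)$. Since $\omega\in\cA_{\vec{S}}$, the event $\omega\notin\cB_{\vec{Y}}$ implies
\begin{equation}\label{eq:score}
\sum_{i=1}^n\ell(U_i,S_i,Y_i)<n(R+\delta),\qquad\text{where }\ \ell(u,s,y)=\log\frac{r(u|y)}{p(u|s)}.
\end{equation}
We only consider triples with $p(u|s)>0$. On these, $|\ell|$ is at most a finite constant $\beta$ that does not depend on $n$.

It remains to bound the probability of~\eqref{eq:score}. Define the mean score of a letter, and its least value over the jamming symbol, by
\[
g(s,j)=\sum_{u,y}p(u|s)\,W\big(y\mid x(u,s),s,j\big)\,\ell(u,s,y),\qquad c(s)=\min_j g(s,j).
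\]
Let $Q$ be the memoryless strategy that picks a minimizing $j$ for each $s$. By Lemma~\ref{lem:metric} and~\eqref{eq:entropy},
\[
\bar c:=\EE\,c(S)=H(U|S)-\EE_Q\left[\log\frac1{r(U|Y)}\right]\ge C-\delta=R+2\delta.
\]
Returning to the given jamming strategy, put
\begin{equation}\label{eq:xi}
\xi_i=\ell(U_i,S_i,Y_i)-g(S_i,J_i)+c(S_i)\ \le\ \ell(U_i,S_i,Y_i).
\end{equation}
Given $(\vec{S},\vec{J})$, the pairs $(U_i,Y_i)$ are independent, so the $\xi_i$ are independent with means $c(S_i)$. Since the states are i.i.d., it follows that
\[
\EE\,\xi_i=\bar c,\qquad \EE[\xi_i\xi_k]=\EE[c(S_i)c(S_k)]=\bar c^{\,2}\quad(i\ne k).
\]
Thus the $\xi_i$ are uncorrelated, and $|\xi_i|\le3\beta$. The event~\eqref{eq:score} implies $\sum_i\xi_i<n\bar c-n\delta$, which by Chebyshev's inequality has probability at most $9\beta^2/(n\delta^2)$. This bound depends on neither the message nor the jamming strategy. Averaging~\eqref{eq:code} over $(\vec{S},\vec{J})$, we get
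\[
P_e^{(n)}\le\frac{9\beta^2}{n\delta^2}+2^{-n\delta},
\]
which tends to zero. This proves Theorem~\ref{thm:gp}.

\subsection{Proof of Theorem~\ref{thm:dp}: The Dirty Paper AVC Capacity}
\subsubsection{Achievability}
Put
\[
\nu=\Lambda+\sigma^2,\qquad\alpha=\frac{P}{P+\nu},\qquad D=(1-\alpha)^2P+\alpha^2\nu=\frac{P\nu}{P+\nu},
\]
so that $C=\frac12\log(P/D)$. Given $0\le R<C$, choose $\delta>0$ with
\[
R<C_\delta:=\frac12\log\frac{P}{D+\delta}.
\]

\noindent\emph{Code construction:} We use the code of Section~\ref{sec:code}, with $\mu$ uniform on the torus $\Omega=\mathbb{R}^n/L\mathbb{Z}^n$, where $L=3\sqrt{nP}$. The sets are
\[
\cA_{\vec{s}}=\alpha\vec{s}+\Ball(P),\qquad\cB_{\vec{y}}=\alpha\vec{y}+\Ball(D+\delta)\pmod{L}.
\]
The diameter of $\Ball(P)$ is less than $L$. Hence each point of $\cA_{\vec{s}}$ equals $\alpha\vec{s}+\vec{x}$ modulo $L$ for exactly one $\vec{x}\in\Ball(P)$. We let $f_{\vec{s}}$ return this $\vec{x}$, so the power constraint always holds. Reduction modulo $L$ preserves the volume of the first ball and does not increase that of the second. We may therefore take
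\[
\frac ba=\frac{\operatorname{vol}\Ball(D+\delta)}{\operatorname{vol}\Ball(P)}=2^{-nC_\delta}.
\]

\noindent\emph{Probability of error analysis:} Fix $m$, $\vec{s}\in\mathbb{R}^n$ and $\vec{j}\in\Ball(\Lambda)$. By Lemma~\ref{lem:code}, $\vec{X}$ is uniform on $\Ball(P)$. It is independent of $\vec{Z}$. Modulo $L$,
\[
\omega-\alpha\vec{Y}=(\alpha\vec{s}+\vec{X})-\alpha(\vec{X}+\vec{s}+\vec{j}+\vec{Z})=(1-\alpha)\vec{X}-\alpha(\vec{j}+\vec{Z}),
\]
and the state has cancelled. Expanding the square and using $\|\vec{X}\|^2\le nP$ and $\|\vec{j}\|^2\le n\Lambda$, we find that the last vector has squared norm at most $nD+\Delta$, where
\[
\Delta=\alpha^2\big(\|\vec{Z}\|^2-n\sigma^2\big)+2\alpha^2\langle\vec{j},\vec{Z}\rangle-2\alpha(1-\alpha)\langle\vec{X},\vec{j}+\vec{Z}\rangle.
\]
So $\omega\notin\cB_{\vec{Y}}$ implies $\Delta>n\delta$.

The three terms of $\Delta$ have mean zero. They are uncorrelated, by the symmetries $\vec{X}\mapsto-\vec{X}$ and $\vec{Z}\mapsto-\vec{Z}$. By rotational symmetry, the covariance matrix of $\vec{X}$ is the identity times a scalar that is at most $P$. Hence
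\[
\EE\Delta^2\le n\big(2\alpha^4\sigma^4+4\alpha^4\Lambda\sigma^2+4\alpha^2(1-\alpha)^2P\nu\big)\le2nD^2,
\]
where the last step uses $\sigma^4+2\Lambda\sigma^2\le\nu^2$. Chebyshev's inequality and~\eqref{eq:code} give
\begin{equation}\label{eq:dp:final}
\PP\big(\Phi(\vec{Y})\ne m\mid m,\vec{s},\vec{j}\big)\le\frac{2D^2}{n\delta^2}+2^{-n(C_\delta-R)}.
\end{equation}
The right side does not depend on $(m,\vec{s},\vec{j})$ and tends to zero. So $R$ is achievable.

\subsubsection{Converse}
Take codes of rate $R>0$ whose average errors $\epsilon$ tend to zero. Their block lengths must tend to infinity. Indeed, with $\vec{J}=\vec{0}$ and $(\vec{S},\Theta)$ fixed, the inputs for any two messages are at most $2\sqrt{nP}$ apart. The mean of their two error probabilities is then at least $\PP(Z_1>\sqrt{nP})$, and hence so is $\epsilon$.

Fix $0<\lambda<1$, and let $\vec{J}'$ be i.i.d.\ $\mathcal{N}(0,\lambda\Lambda)$ and independent of everything else. The adversary is allowed to send $\vec{J}'$ when it lies in $\Ball(\Lambda)$, and $\vec{0}$ otherwise. So for uniform $M$, the probability of error on the channel $\vec{Y}'=\vec{X}+\vec{S}+\vec{J}'+\vec{Z}$ is at most
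\[
\epsilon'=\epsilon+\PP\big(\|\vec{J}'\|^2>n\Lambda\big),
\]
which tends to zero by the law of large numbers. Fano's inequality and the Gaussian entropy bound give
\begin{align*}
(1-\epsilon')nR-1&\le I(M;\vec{Y}'|\vec{S},\Theta)\\
&\le h(\vec{X}+\vec{J}'+\vec{Z})-h(\vec{J}'+\vec{Z})\\
&\le\frac n2\log\left(1+\frac{P}{\lambda\Lambda+\sigma^2}\right).
\end{align*}
Dividing by $n$, passing to the limit and then letting $\lambda\to1$, we get $R\le C$. This proves Theorem~\ref{thm:dp}.

\section{Discussion and Conclusion}\label{sec:conclusion}
We have derived both capacity theorems of~\cite{bdp} from one code, in which the selected codeword has an explicit law given everything the adversary knows. The proofs also show why advance knowledge of the state is of so little use to the adversary. On the GP-AVC, no choice of $J_i$ can push the mean score of letter $i$ below $c(S_i)$, and a memoryless strategy already attains this value. Replacing the scores by the smaller variables in~\eqref{eq:xi} removes any correlation the adversary has created between them. On the DP-AVC, the state does not appear in the test applied to the selected codeword.

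The infinite bins are allowed by the model, which does not limit the shared randomness, but they are only a convenience. Cutting each bin after $\lceil n/a\rceil$ codewords adds at most $(1-a)^{n/a}\le e^{-n}$ to the error bounds. Secrecy of the codebook, on the other hand, is essential to Lemma~\ref{lem:code}, and our argument does not address the deterministic coding capacity.

\end{document}
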